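\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,hcentering,text={453pt,686pt}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\On}{\mathrm{O}(n)}
\newcommand{\GL}{\mathrm{GL}(n+1)}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Harm}{\mathrm{Harm}}
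\newcommand{\reg}{\mathrm{reg}}
\begin{document}
\begin{center}
\textbf{\Large The moduli space of closed connected generalised\\ projective special real manifolds in every degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that closed connected generalised projective special real manifolds of any dimension $n$ and any degree $\tau\geq3$ have a compact star-shaped generating set, and that regular boundary behaviour characterises the inner points of the set of standard forms. We then determine the moduli space of the manifolds with regular boundary behaviour: it is the quotient of an explicit linear representation by $\On$. For cubics we give an explicit homeomorphism onto an open convex set of harmonic cubics modulo $\On$. For $\tau\geq4$ and $n\geq2$ no generating set is convex.
\end{abstract}
\tableofcontents

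\section{Introduction}
Let $h$ be a homogeneous polynomial of degree $\tau\geq3$ on $\R^{n+1}$. A connected component of $\{h=1\}$ along which $-\partial^2h$ has Lorentz signature is called a closed connected generalised projective special real (CCGPSR) manifold. For $\tau=3$ one speaks of CCPSR manifolds, and these occur as scalar geometries of five-dimensional supergravity \cite{GST}. We study the set $\cM_{n,\tau}$ of CCGPSR manifolds up to linear equivalence.

Lindemann \cite{L1} showed that every class is represented by the component through $e=(1,0)\in\R\times\R^n$ of a polynomial in \emph{standard form},
\begin{equation}\label{std}
h=x^\tau-x^{\tau-2}|y|^2+\sum_{k=3}^\tau x^{\tau-k}P_k(y),\qquad P_k\in\Sym^k(\R^n)^*.
\end{equation}
His main theorem \cite[Thm.\,1.1]{L1} says that for $\tau=3$ the standard forms which occur make up the compact convex set
\begin{equation}\label{Cn}
\cC_n=\Big\{x^3-x|y|^2+P_3(y)\ \Big|\ \|P_3\|\leq\tfrac{2}{3\sqrt3}\Big\},\qquad \|P\|:=\max_{|y|=1}P(y),
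\end{equation}
and that the inner points of $\cC_n$ are those with regular boundary behaviour (Definition \ref{def_reg}). He points out two limitations. The theorem is confined to cubics, and it is not one-to-one, since every point of the manifold gives a standard form. Here we remove the first limitation, and we remove the second for all manifolds with regular boundary behaviour.

For $h\in\Sym^\tau(\R^{n+1})^*$ with $h(e)>0$, let $U_h$ be the component of $\{h>0\}$ containing $e$, and put $\cH_h=U_h\cap\{h=1\}$. We call $h$ \emph{admissible} if $\cH_h$ is a CCGPSR manifold, and \emph{regular} if moreover $\cH_h$ has regular boundary behaviour. A \emph{generating set} is a set of admissible polynomials representing every class. We topologise $\cM_{n,\tau}$ as a quotient of the set of admissible polynomials, and write $\cM^\reg_{n,\tau}$ for the set of regular classes.

Let $\cA$ be the affine space of polynomials \eqref{std}. For $t\geq0$ let $\delta_t:\cA\to\cA$ multiply each $P_k$ by $t^{k-2}$. A subset of $\cA$ is \emph{star-shaped} if it is mapped into itself by $\delta_t$ for all $t\in[0,1]$. Throughout, $\beta(y)=h(1,y)$, and $\Omega$ is the component of $\{\beta>0\}$ containing $0$.

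\begin{Th}\label{main}
Let $n\geq1$ and $\tau\geq3$.
\begin{enumerate}[(i)]
\item The set $\cC_{n,\tau}$ of admissible $h\in\cA$ is a star-shaped generating set. Its inner points in $\cA$ are exactly its regular elements, and $\cM^\reg_{n,\tau}$ is open and dense in $\cM_{n,\tau}$.
\item $\cC_{n,\tau}$ contains a compact star-shaped generating set which is homeomorphic to a closed ball.
\item Every class in $\cM_{n,\tau}^\reg$ is represented by exactly one $\On$-orbit in
\[
\cS=\Big\{h\in\cA\text{ regular}\ \Big|\ \int_\Omega y\,\big|\det\partial^2h_{(1,y)}\big|^{-\frac{n+2}{(n+1)(\tau-2)}}\,dy=0\Big\}.
\]
The set $\cS$ is a smooth submanifold of $\cA$, and it is $\On$-equivariantly diffeomorphic to the vector space
\[
W_{n,\tau}=\Harm^3(\R^n)\oplus\bigoplus_{k=4}^\tau\Sym^k(\R^n)^*,
\]
where $\Harm^3$ denotes the harmonic cubics. This induces a homeomorphism $\cM_{n,\tau}^\reg\cong W_{n,\tau}/\On$.
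\end{enumerate}
\end{Th}

The diffeomorphism in (iii) comes from a flow and is not explicit. For cubics we also give an explicit parametrisation. Call a cubic form $P$ on $\R^n$ \emph{balanced} if $0$ lies in the convex hull of the points at which $P|_{S^{n-1}}$ is maximal. Let $\mathcal D_n\subset\Harm^3(\R^n)$ be the compact convex set of harmonic parts of the cubics $P_3$ in \eqref{Cn}.

\begin{Th}\label{cubic}
A CCPSR manifold with regular boundary behaviour has exactly one point at which the term $P_3$ of its standard form is balanced. The harmonic part of this term defines a homeomorphism $\cM^\reg_{n,3}\cong\mathrm{int}(\mathcal D_n)/\On$.
\end{Th}

One might hope for more in Theorem \ref{main}: convexity, a single set with the properties in both (i) and (ii), or continuous moduli for all classes. Each of these fails.

\begin{Prop}\label{sharp}
\begin{enumerate}[(i)]
\item For $\tau\geq4$ and $n\geq2$ there is no convex generating set, whether in standard form or not.
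\item For $\tau\geq4$, every compact generating set in $\cA$ has a regular boundary point.
\item Every continuous map from $\cM_{n,\tau}$ to a Hausdorff space is constant.
\end{enumerate}
\end{Prop}

Earlier descriptions of $\cM_{n,\tau}$ include the classifications of cubic surfaces \cite{CDL} and quartic curves \cite{L3}; see Example \ref{ex}. For $\tau=3$, the degeneration behind Proposition \ref{sharp}\,(iii) is in \cite[Thm.\,1.15, Cor.\,1.16]{L2}. The inequality in \eqref{Cn} also characterises hyperbolicity in the sense of G\aa rding \cite{Sa}, \cite[Prop.\,1.1]{Ne}. Contracting flows have been used to find the topology of spaces of G\aa rding hyperbolic and Lorentzian polynomials \cite{Nu,Br,DS}. In those results a direction or a cone is fixed, and no quotient by $\GL$ is taken. Genericity of regular boundary behaviour is due to Cort\'es, Nardmann and Suhr \cite[Sect.\,1.4]{CNS}, and we claim no novelty for the perturbation $h-cx^\tau$ by itself.

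The main difficulty is in (iii). The contraction $\delta_t$ depends on a base point of $\cH_h$, so it does not descend to the moduli space. We construct a function of the manifold and the base point which decreases under $\delta_t$ and has a unique minimising base point. Contracting at that point, which moves as the manifold changes, contracts the moduli space itself.

\section{Preliminaries}
Let $\cH\subset\{h=1\}$ be a CCGPSR manifold and $U=\R_{>0}\cdot\cH$. We use three facts from \cite[Prop.\,1.10, Cor.\,1.13, Lem.\,1.14]{CNS}. The cone $U$ is convex. Each section $U\cap(p+T_p\cH)$ is bounded. On such a section $h^{1/\tau}$ has negative definite Hessian.

It follows that $h^{1/\tau}$ is concave on $U$, and that $\ell_p:=\frac1\tau dh_p$ lies in the cone $U^*$ of linear forms which are positive on $\overline U\setminus\{0\}$. Moreover $\ell_p(p)=1$ and $\ell_p>1$ on $\cH\setminus\{p\}$. Every $\ell\in U^*$ attains its minimum $\mu(\ell)$ on $\cH$ at some $p$, and then $\ell=\mu(\ell)\ell_p$. In particular, for $h\in\cC:=\cC_{n,\tau}$ the set $\Omega$ is bounded and convex, and $\beta\leq1$ on $\Omega$.

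\begin{Def}[{\cite[Def.\,1.17]{CNS}}]\label{def_reg}
$\cH$ has \textsf{regular boundary behaviour} if, for all $X\in\partial U\setminus\{0\}$, we have $dh_X\neq0$ and $-\partial^2h_X$ is positive semidefinite on $\ker dh_X$ with one-dimensional kernel.
\end{Def}

A point of $\{h>0\}$ is called \emph{hyperbolic} if $-\partial^2h$ is Lorentzian there. Equivalently, $\partial^2h<0$ on $\ker dh$.

\begin{Lem}\label{crit}
Suppose that $h(e)>0$ and that $\Omega$ is bounded. Then $h$ is admissible if and only if
\[
B_\beta:=\tfrac{\tau-1}{\tau}\,d\beta^2-\beta\,\partial^2\beta>0\quad\text{on }\Omega.
\]
In that case the following are equivalent:
\begin{enumerate}[(a)]
\item $h$ is regular;
\item at each point of $\partial\Omega$ we have $d\beta\neq0$ and $\partial^2\beta<0$ on $\ker d\beta$;
\item $\det\partial^2h\neq0$ on $\overline{U_h}\setminus\{0\}$.
\end{enumerate}
The set $\cO$ of all regular polynomials is open in $\Sym^\tau(\R^{n+1})^*$.
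\begin{proof}
Here $U_h$ is the cone over $\{1\}\times\Omega$. The centro-affine fundamental form $-\frac1\tau\partial^2h|_{T\cH_h}$ pulls back to $B_\beta/(\tau\beta^2)$ under radial projection \cite[Cor.\,1.13]{CNS}. This gives the first claim.

Let $X=(1,z)$ with $z\in\partial\Omega$. Euler's identities give $dh_X(X)=0$ and $\partial^2h_X(X,\cdot)=(\tau-1)dh_X$. Thus $dh_X\neq0$ if and only if $d\beta_z\neq0$, and then $\ker dh_X=\R X\oplus\ker d\beta_z$ with $X$ in the kernel of the restricted Hessian. So (a) and (b) are equivalent. Under (a), a vector in $\ker\partial^2h_X$ lies in $\ker dh_X$, hence in $\R X$, hence is zero. Under (c), $-\partial^2h_X$ is Lorentzian by continuity and $\ker dh_X$ is the orthogonal complement of the null vector $X$, which gives (a).

For any regular $h$, the set $\Omega$ is bounded after a linear change of coordinates fixing $e$. By (b), $\overline\Omega$ is then a smooth compact domain which varies smoothly with $h$. The Lorentz signature on it persists under small perturbations, so $\cO$ is open.
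\end{proof}
\end{Lem}

We fix a version of the coordinate change in \cite[Prop.\,3.1]{L1}. Let $p$ be a hyperbolic point with $h(p)=1$ and $dh_p(e)\neq0$. Let $j:\R^n\to\ker dh_p$ invert the projection to the $y$-coordinates, and define a symmetric matrix $M>0$ by $\langle My,y\rangle=-\frac12\partial^2h_p(jy,jy)$. Put
\[
A(h,p)(x,y)=xp+jM^{-1/2}y,\qquad h^p=h\circ A(h,p)\in\cA.
\]
We call $h^p$ the standard form at $p$. It depends smoothly and $\On$-equivariantly on $(h,p)$. We have $\ell_p\circ A(h,p)=x$, and $A(h,e)$ is the identity for $h\in\cA$. Any $A$ with $Ae=p$ and $h\circ A\in\cA$ lies in $A(h,p)\On$. For admissible $h$, the form $h^p$ is defined for all $p\in\cH_h$ and lies in $\cC$.

\section{Standard forms in arbitrary degree and the centre}
Write $\cR=\cO\cap\cA$ and $h_0=x^\tau-x^{\tau-2}|y|^2$. By Lemma \ref{crit}, $h_0\in\cR$. For $h\in\cA$ and $t>0$,
\begin{equation}\label{sub}
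(\delta_th)(x,y)=(h-cx^\tau)\big(t^{-2/\tau}(x,ty)\big),\qquad c=1-t^2.
\end{equation}

\begin{Prop}\label{star}
For $0\leq t<1$ we have $\delta_t\cC\subset\cR$. Theorem \ref{main}\,(i) holds.
\begin{proof}
Let $h\in\cC$ and $0<c<1$. The convex set $\{y\in\Omega\mid\beta(y)>c\}$ is the component of $\{\beta>c\}$ containing $0$, and on it
\[
B_{\beta-c}=\frac{\beta-c}{\beta}B_\beta+\frac c\beta\cdot\frac{\tau-1}{\tau}\,d\beta^2>0.
\]
Its boundary lies in $\Omega\setminus\{0\}$. There $d\beta\neq0$ by strict concavity of $\beta^{1/\tau}$, and $B_\beta>0$ gives $\partial^2\beta<0$ on $\ker d\beta$. Hence $h-cx^\tau$ is regular. With \eqref{sub} and $\delta_0h=h_0$ this proves the first claim.

By Lemma \ref{crit}, the elements of $\cR$ are inner points of $\cC$, and $\cM^\reg_{n,\tau}$ is open. If $h$ is an inner point of $\cC$, then $\delta_sh\in\cC$ for some $s>1$, so $h=\delta_{1/s}\delta_sh\in\cR$. Density follows by letting $t\to1$.
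\end{proof}
\end{Prop}

For regular $h$, the set $\{X\in U_h\mid|\det\partial^2h_X|\leq1\}$ is bounded by Lemma \ref{crit}\,(c). The ray through its barycentre meets $\cH_h$ in a point $\sigma(h)$, which we call the \emph{centre}. A linear change of coordinates multiplies the homogeneous function $\det\partial^2h$ by a constant, which only rescales this set. Hence equivalences map centres to centres. In coordinates in which $\Omega$ is bounded, radial integration shows that $\sigma(h)$ is a positive multiple of
\[
\int_\Omega(1,y)\,\big|\det\partial^2h_{(1,y)}\big|^{-\frac{n+2}{(n+1)(\tau-2)}}\,dy.
\]
So $\sigma$ is smooth on $\cO$, and $\cS=\{h\in\cR\mid\sigma(h)=e\}$. By symmetry $h_0\in\cS$.

\begin{Prop}\label{slice}
\begin{enumerate}[(i)]
\item The map $r:\cO\to\cS$, $r(h)=h^{\sigma(h)}$, is a smooth equivariant retraction. It induces a homeomorphism $\cM_{n,\tau}^\reg\cong\cS/\On$.
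\item $\cS$ is a submanifold of $\cA$, and $T_{h_0}\cS\cong W_{n,\tau}$ as an $\On$-module.
\item Let $\mathcal E=\{(h,p)\mid h\in\cS,\ p\in\cH_h\}$. The map $\mathcal E\to\cR$, $(h,p)\mapsto h^p$, is proper.
\end{enumerate}
\begin{proof}
(i) An equivalence between two elements of $\cS$ fixes $e$, so it lies in $\On$. Thus $r$ and the inclusion $\cS\subset\cO$ induce mutually inverse continuous maps.

(ii) $\cS$ is the zero set of the $y$-component $m:\cR\to\R^n$ of $\sigma$. For $h\in\cS$ we have $\sigma(h^p)=A(h,p)^{-1}e$. Since $A(h,p)e=p$, the differential of $p\mapsto m(h^p)$ at $e$ is $-\mathrm{id}$. So $m$ is a submersion along $\cS$, and $T_{h_0}\cS$ is the kernel of an equivariant surjection $\bigoplus_{k=3}^\tau\Sym^k(\R^n)^*\to\R^n$. Now use complete reducibility and $\Sym^3(\R^n)^*=\Harm^3(\R^n)\oplus|y|^2(\R^n)^*$.

(iii) If $k=h^p$, then $(h,p)$ lies in the $\On$-orbit of $\big(r(k),A(k,\sigma(k))^{-1}e\big)\in\mathcal E$, which depends continuously on $k$.
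\end{proof}
\end{Prop}

\section{Construction of a linear model of the moduli space}
We identify $h$ with its symmetric $\tau$-linear form. Let $\theta$ be the odd, increasing $C^1$ function
\[
\theta(w)=3w-w^3\quad(|w|\leq1),\qquad\theta(w)=w+w^{-1}\quad(|w|\geq1).
\]

\begin{Def}
Let $h$ be admissible and $\ell\in U_h^*$. For $X\in\cH_h$, call $v\in T_X\cH_h$ a \textsf{unit vector} if $h(X^{\tau-2},v,v)=-1$. For such $(X,v)$ put
\[
q=h(X^{\tau-3},v,v,v),\qquad w=\frac{\ell(v)}{\ell(X)},\qquad
\psi_1=\frac{\ell(v-X)}{\mu(\ell)},\qquad\psi_2=(q+\theta(w))\exp(\arctan w).
\]
Let $\Psi(h,\ell)=\sup_{(X,v)}\max(\psi_1,\psi_2)$. For $h\in\cC$ we take $\ell=x$ unless stated otherwise, and write $\Psi(h)$.
\end{Def}

These quantities are unchanged by linear changes of coordinates and by positive rescaling of $\ell$. In particular $\Psi(h,\ell_p)=\Psi(h^p)$. Since $F:=q+\theta(w)$ is odd in $v$, we have $\Psi\geq0$.

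We express them through $\beta$ when $\ell=x$. For $y\in\Omega$ and $\xi\in\R^n\setminus\{0\}$ define $a_k$ and $D$ by
\[
\frac{\beta(y+t\xi)}{\beta(y)}=\sum_{k=0}^\tau\binom\tau k a_kt^k,\qquad
D=a_1^2-a_2=\frac{B_\beta(\xi,\xi)}{\tau(\tau-1)\beta^2}>0.
\]
With $X=\beta^{-1/\tau}(1,y)$ and $\hat\xi=\beta^{-1/\tau}(0,\xi)$ we have $a_k=h(X^{\tau-k},\hat\xi^k)$. The vector $v=D^{-1/2}(\hat\xi-a_1X)$ is a unit vector, and all unit vectors arise in this way. Then $w=-a_1D^{-1/2}$ and $\hat\xi=D^{1/2}(v-wX)$, so
\begin{equation}\label{ak}
a_1=-wD^{1/2},\qquad a_2=(w^2-1)D,\qquad a_3=(q+3w-w^3)D^{3/2}.
\end{equation}
As $w+w^{-1}=3w-w^3+(w^2-1)^2/w$, we obtain
\begin{equation}\label{F}
\psi_1=\Big(\frac{\max_\Omega\beta}{\beta}\Big)^{1/\tau}(w-1),\qquad
F=\begin{cases}D^{-3/2}a_3,&a_2\leq0,\\ D^{-3/2}(a_3-a_2^2/a_1),&a_2>0.\end{cases}
\end{equation}
In both cases $D^{3/2}F$ is homogeneous of degree one in $(a_1,a_2,a_3)$. The function $\theta$ is chosen to combine this property with monotonicity.

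\begin{Lem}\label{cont}
$\Psi$ is finite and continuous on $\cR$, and it vanishes exactly at $h_0$. On $\cR\setminus\{h_0\}$ the supremum is attained and $\Psi$ is locally Lipschitz.
\begin{proof}
Let $h\in\cR$ and $|\xi|=1$, and let primes denote derivatives in direction $\xi$. By Lemma \ref{crit}, $\beta'=0$ implies $\beta''<0$ on the compact set $\overline\Omega\times S^{n-1}$. So there is $\varepsilon>0$ such that at each point $\beta''\leq-\varepsilon$ or $|\beta'|\geq\varepsilon$. We let $\beta\to0$ and note that $a_k=O(\beta^{-1})$.

In the first case $D^{-1}\leq|a_2|^{-1}=O(\beta)$, so $\psi_1<0$ and $F=O(\beta^{1/2})$. In the second case $a_1^{-1}=O(\beta)$ and $D^{-1}=O(\beta^2)$, so $w^2-1=O(\beta)$ and $F=O(\beta^2)$. Hence $\max(\psi_1,\psi_2)\leq C\beta^{1/2}$ near $\partial\Omega$, and the constants are locally uniform in $h$. This gives finiteness and continuity. Near any $h$ with $\Psi(h)>0$ it shows that $\Psi$ is a maximum of $C^1$ functions over a fixed compact set of pairs $(y,\xi)$. So $\Psi$ is locally Lipschitz there.

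Finally, $\Psi(h)=0$ means that $|w|\leq1$ and $F=0$ everywhere, that is, $a_2\leq0$ and $a_3=0$. This holds exactly for $\beta=1-|y|^2$.
\end{proof}
\end{Lem}

\begin{Lem}\label{mono}
$\Psi(\delta_th)\leq t^{2/3}\Psi(h)$ for $h\in\cR$ and $0<t\leq1$.
\begin{proof}
By \eqref{sub}, $\Psi(\delta_th)=\Psi(h-cx^\tau,x)$ with $c=1-t^2$. Fix $(y,\xi)$ with $y\in\Omega$ and $\beta(y)>c$. Replacing $\beta$ by $\beta-c$ multiplies $a_1,a_2,a_3$ by $s=\beta/(\beta-c)\geq t^{-2}$. Let a dot denote $d/d\log s$. From $\dot a_k=a_k$, \eqref{ak} and \eqref{F} we get
\[
\dot D=(1+w^2)D,\qquad\dot w=\tfrac12w(1-w^2),\qquad\dot F=-\tfrac12(1+3w^2)F.
\]
So the signs of $w-1$ and $F$ do not change. Where $F>0$,
\[
\frac{\dot\psi_2}{\psi_2}=-\frac{1+3w^2}{2}+\frac{w(1-w^2)}{2(1+w^2)}\leq-\frac{1+3w^2-|w|}{2}\leq-\frac13,
\]
and $\psi_2$ is multiplied by at most $s^{-1/3}\leq t^{2/3}$. Where $w>1$ we have $\dot w\leq-(w-1)$. The quotient $\max\beta/\beta$ is multiplied by $t^2s\geq1$. Thus $\psi_1$ is multiplied by at most $(t^2s)^{1/\tau}s^{-1}\leq t^2$.
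\end{proof}
\end{Lem}

The first step of the next proof is the standard estimate for self-concordant functions, cf.\ \cite{NN}.

\begin{Lem}\label{proper}
For every $R>0$ the following sets are compact:
\begin{enumerate}[(i)]
\item $\cZ_R=\{h\in\cC\mid |q|\leq R\text{ and }|w|\leq R\text{ for all }(X,v)\}$;
\item $\{h\in\cR\mid\Psi(h)\leq R\}$.
\end{enumerate}
\begin{proof}
(i) Let $h\in\cZ_R$. By \eqref{ak}, $|a_k|\leq CD^{k/2}$ for $k\leq3$, where constants depend only on $R$ and $\tau$. Along a line $y+t\xi$ we have $a_k'=(\tau-k)a_{k+1}-\tau a_1a_k$. Hence $|D'|\leq CD^{3/2}$, and $D^{-1/2}$ is uniformly Lipschitz in $t$. Where the line leaves $\Omega$, the function $(\log\beta)'=\tau a_1$ is unbounded, and so is $D$. Therefore there is $\eta=\eta(R,\tau)>0$ with
\begin{equation}\label{dikin}
y+t\xi\in\Omega\quad\text{whenever }|t|<\eta\,D(y,\xi)^{-1/2}.
\end{equation}
Since $D(0,\xi)=|\xi|^2/\binom\tau2$, the set $\Omega$ contains a fixed ball about $0$. On it $0<\beta\leq1$, so $\cZ_R$ is bounded.

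Let $h_j\in\cZ_R$ converge to $h\in\cA$. On a small sphere about $0$ we have $\beta_j\leq1-\varepsilon$ for some $\varepsilon>0$ and all large $j$. By concavity of $\beta_j^{1/\tau}$, the sets $\Omega_j$ are uniformly bounded. By \eqref{dikin}, $D_j/|\xi|^2$ is then uniformly bounded away from zero. Each $y\in\Omega$ lies in $\Omega_j$ for large $j$, as one sees by joining it to $0$ in $\Omega$. So $\Omega$ is bounded and $D>0$ on it. Thus $h\in\cC$, and the bounds on $q$ and $w$ pass to the limit.

(ii) Applied to $\pm v$, the inequality $\Psi\leq R$ gives
\begin{equation}\label{wb}
|w|\leq1+R\beta^{1/\tau},\qquad|F|\leq R\exp(\pi/2).
\end{equation}
So the set lies in some $\cZ_{R'}$. Any $h$ in its closure lies in $\cZ_{R'}$ and satisfies \eqref{wb}. By Lemma \ref{cont} it suffices to show that $h$ is regular.

Let $z\in\partial\Omega$, and let $k\geq1$ be the order of the zero of $\beta(tz)$ at $t=1$. For $y=tz$, $\xi=z$ and $t\nearrow1$,
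\[
1-w^{-2}=\frac{a_2}{a_1^2}\longrightarrow\frac{\tau(k-1)}{(\tau-1)k}.
\]
So \eqref{wb} forces $k=1$. In particular $d\beta\neq0$ on $\partial\Omega$.

Suppose that $0\neq\xi\in\ker d\beta_z$ and $\partial^2\beta_z(\xi,\xi)\geq0$. At $y=(1-\varepsilon)z$ the value $\beta$ is comparable to $\varepsilon$, while $\beta'=O(\varepsilon)$ and $\beta''\geq-C\varepsilon$. So $D(y,\xi)$ stays bounded as $\varepsilon\to0$. By \eqref{dikin} there is $t_0>0$, independent of $\varepsilon$, with $y\pm t\xi\in\Omega$ for $|t|<t_0$. Concavity gives $0<\beta(y+t\xi)\leq2^\tau\beta(y)$. In the limit, $\beta$ vanishes on a segment of the line $z+\R\xi$, hence on the whole line. But $\partial\Omega$ is open and closed in $\{\beta=0\}$, because $d\beta\neq0$ on it. So $\partial\Omega$ contains a line, which is impossible. Lemma \ref{crit}\,(b) therefore holds.
\end{proof}
\end{Lem}

\begin{Prop}\label{L}
The function $L:\cS\to[0,\infty)$, $L(h)=\min_{p\in\cH_h}\Psi(h^p)$, is continuous and proper, and it vanishes exactly at $h_0$. On $\cS\setminus\{h_0\}$ the minimum is attained at a unique point $p(h)$, this point depends continuously on $h$, and $L$ is locally Lipschitz.
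\begin{proof}
By Proposition \ref{slice}\,(iii) and Lemmas \ref{cont} and \ref{proper}, $\Psi(h^p)$ is a continuous proper function on $\mathcal E$. Hence the minimum exists, and $L$ is continuous and proper. It vanishes exactly on the $\On$-orbit of $h_0$, which is $\{h_0\}$.

Suppose that $L=L(h)>0$ is attained at $p_0\neq p_1$. Put $\ell_i=\ell_{p_i}$ and $\ell=\ell_0+\ell_1\in U_h^*$. Then $\mu(\ell)>2$ and $\Psi(h,\ell)\geq L$. By Lemma \ref{cont}, $\Psi(h,\ell)$ is attained at some $(X,v)$. It is not attained by $\psi_1$, because $\ell(v-X)\leq2L<\mu(\ell)L$. So $\phi(q,w)\geq L$ at $(X,v)$, where $\phi(q,w)=(q+\theta(w))\exp(\arctan w)$.

We have $\partial_w\phi\geq\phi/(1+w^2)$, which is positive wherever $\phi>0$. Let $w_i=\ell_i(v)/\ell_i(X)$. Then $w$ is a convex combination of $w_0$ and $w_1$ with positive weights, and $\phi(q,w_i)\leq L$. Hence $w_0=w_1=w$ and $\phi(q,w)=L$. Thus, for both $i=0$ and $i=1$, the vector $v$ maximises $\phi(q,w_i)$ on the unit sphere of $T_X\cH_h$. On the tangent space of this sphere at $v$ we get
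\[
\partial_q\phi\;dq+\partial_w\phi\;\frac{\ell_i}{\ell_i(X)}=0,\qquad i=0,1.
\]
So the forms $\ell_i/\ell_i(X)$ agree on that tangent space. They also agree on $v$ and on $X$, so they are equal. This contradicts $p_0\neq p_1$.

Uniqueness and properness give the continuity of $p(h)$. Locally, $L$ is then the minimum of a Lipschitz function of $(h,y)$ over a fixed compact set of points $y\in\Omega$, so it is locally Lipschitz.
\end{proof}
\end{Prop}

\begin{Lem}\label{push}
Let $K\subset\cS$ be compact and let $N\subset\cS$ be a neighbourhood of $h_0$. There is an equivariant diffeomorphism $f$ of $\cS$, equal to the identity near $h_0$, with $f(K)\subset N$.
\begin{proof}
Define a continuous invariant vector field on $\cS\setminus\{h_0\}$ by
\[
Y_0(h)=\frac{d}{dc}\Big|_{c=0}\,r\big(h-c\,\ell_{p(h)}^\tau\big).
\]
For small $c>0$, \eqref{sub} shows that $\delta_{\sqrt{1-c}}\,h^{p(h)}$ is a standard form of the manifold defined by $h-c\,\ell_{p(h)}^\tau$. Lemma \ref{mono} gives
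\[
L\big(r(h-c\,\ell_{p(h)}^\tau)\big)\leq(1-c)^{1/3}L(h).
\]
As $L$ is locally Lipschitz, its upper right derivative along a $C^1$ curve depends only on the velocity $\zeta$, and is Lipschitz in $\zeta$ with a locally uniform constant. We denote it by $d^+L(\zeta)$. We have shown that $d^+L(Y_0)\leq-L/3$.

Choose $0<\varepsilon<R$ with $\{L\leq\varepsilon\}\subset N$ and $K\subset\{L<R\}$. On the compact set $\{\varepsilon\leq L\leq R\}$, approximate $Y_0$ uniformly by a smooth vector field $Y$ with compact support in $\cS\setminus\{h_0\}$. By averaging we may take $Y$ invariant. If the approximation is close enough, $d^+L(Y)\leq-\varepsilon/4$ on that set. The flow of $Y$ at time $4R/\varepsilon$ is the required map.
\end{proof}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{main}\,(iii)]
By Proposition \ref{slice} it remains to construct the diffeomorphism. We use an equivariant version of the monotone union argument of Brown \cite{Bro}. Give $W=W_{n,\tau}$ an invariant scalar product, with open balls $W_\rho$ about $0$. By a \emph{chart} we mean a smooth equivariant open embedding $\iota:W\to\cS$ with $\iota(0)=h_0$. The exponential map of an invariant metric at $h_0$ provides one.

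Given a chart $\iota$ and $\rho>0$, put $K=\{L\leq\rho\}\cup\iota(\overline{W_{\rho+1}})$. Take $f$ from Lemma \ref{push} with $N=\iota(W)$. It is the identity on some $\iota(W_\varepsilon)$. Let $g$ be a diffeomorphism of $\cS$ which is supported in $\iota(W_{\rho+1})$, is radial in the chart, and maps $\iota(W_\rho)$ into $\iota(W_\varepsilon)$. It preserves $K$ and $\iota(W)$. Hence $\iota'=g^{-1}f^{-1}g\,\iota$ is a chart which equals $\iota$ on $W_\rho$ and whose image contains $K$.

Choose $\rho'\geq\rho+1$ with $K\subset\iota'(W_{\rho'})$, and repeat the construction with $(\iota',\rho')$. The resulting charts are eventually constant on every ball. Their limit is an equivariant injective local diffeomorphism $W\to\cS$. Its image contains every sublevel set of $L$, so it is onto.
\end{proof}

\section{Construction of a compact generating set}
For $\tau\geq4$ the set $\cC$ is unbounded. We obtain a compact generating set by moving base points, using the renormalisation method of Benz\'ecri \cite{Be} for convex cones.

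\begin{Lem}\label{acc}
There is $R=R(n,\tau)$ such that every CCGPSR manifold of dimension $n$ and degree $\tau$ has standard forms arbitrarily close to $\cZ_R$.
\begin{proof}
Let $\cV$ be the set of $h$ with $h(e)>0$ for which $U_h$ is convex and contains no line, and $h^{1/\tau}$ is concave on $U_h$. It contains all admissible polynomials. It is partitioned into the semialgebraic classes $[h]=\{h\circ A\mid A\in\GL,\ Ae\in U_h\}$.

\emph{Step 1: a compact normalisation.} Let $h\in\cV$ satisfy $\beta(0)=1$ and $d\beta_0=0$. Then $0<\beta\leq1$ on the convex set $\Omega$. If $\Omega$ contained a ray from $0$, the polynomial $\beta$ would be constant on it, and $\Omega$ would contain a line. So $\Omega$ is bounded. Let $\cK$ be the set of such $h$ with
\[
\{|y|<1\}\subset\Omega\cap(-\Omega)\subset\{|y|<\sqrt n\}.
\]
By John's ellipsoid theorem, for all $h\in\cV$ and $p\in\cH_h$ there is $A\in\GL$ with $Ae=p$ and $h\circ A\in\cK$.

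On $\cK$ we have $(1-|y|)^\tau\leq\beta\leq1$ for $|y|<1$, so $\cK$ is bounded. If $h_j\in\cK$ converge to $h$, any two points of $\Omega$ lie in $\Omega_j$ for large $j$. Hence $\Omega$ is convex, $\beta^{1/\tau}$ is concave on it, and both inclusions persist. As before, $\Omega$ is bounded. So $h\in\cK$, and $\cK$ is compact.

\emph{Step 2: the constant $R$.} For $h\in\cK$ and small $\varepsilon>0$, the function $\beta^{1/\tau}+\varepsilon|y|^2$ has an interior maximum on $\overline\Omega$. There $B_\beta>0$, so $\cH_h$ has a hyperbolic point $p$. Concavity gives $dh_p(e)>0$. These conditions are open, so a finite cover of $\cK$ yields a compact $\On$-invariant set $\mathcal N\subset\cA$ such that every $h\in\cV$ has a hyperbolic point $p\in\cH_h$ with $h^p\in\mathcal N$.

Let $\Gamma_h$ be the group of linear automorphisms of $\cH_h$. If it acts transitively, then $h$ is admissible and all its standard forms lie in $\mathcal N$. For some $R$ depending only on $\mathcal N$ we then have $|q|\leq R$ and $X\pm v/R\in U_h$ for all unit vectors. The latter gives $|w|\leq R$. So these standard forms lie in $\cZ_R$.

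\emph{Step 3: a closed class.} Let $h$ be admissible. If $h_j\to k$ in $\cV$ and $Ae\in U_k$, then $Ae\in U_{h_j}$ for large $j$. Hence the closure of a class in $\cV$ is a union of classes. Choose a class $[k]$ of least dimension in the closure of $[h]$. For a nonempty semialgebraic set $T$ one has $\dim(\overline T\setminus T)<\dim T$ \cite[Prop.\,2.8.13]{BCR}. So $[k]$ is closed in $\cV$, and $[k]\cap\cK$ is compact.

Orbits of real algebraic groups are embedded submanifolds, so $A\mapsto k\circ A$ is open onto its image. Thus there is a compact set $N\subset\{A\in\GL\mid Ae\in U_k\}$ with $[k]\cap\cK\subset k\circ N$. For $p\in\cH_k$, take $A$ as in Step 1 and $A'\in N$ with $k\circ A=k\circ A'$. Then $AA'^{-1}$ preserves $k$ and maps $A'e$ to $p$, so it lies in $\Gamma_k$. Hence $\cH_k/\Gamma_k$ is compact.

The group $\Gamma_k$ is closed and semialgebraic, so it has finitely many components. It acts properly on $\cH_k$, because the automorphism group of an open convex cone without lines acts properly on the cone \cite{Vi}. For a smooth proper action of such a group, Abels' theorem \cite{Ab} gives $\cH_k\cong\Gamma_k\times_HT$, with $H$ a maximal compact subgroup and $T$ an $H$-manifold without boundary. Here $T$ is compact because $T/H$ is. It is contractible because $\cH_k$ and $\Gamma_k/H$ are. So $T$ is a point and $\Gamma_k$ is transitive.

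By Step 2 we may choose the representative $k$ in $\cZ_R$. Take $h_j\in[h]$ with $h_j\to k$. The standard forms of $h_j$ at $h_j(e)^{-1/\tau}e$ are standard forms of $\cH_h$, and they converge to $k$.
\end{proof}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{main}\,(ii)]
An element of $\cA$ lies in $\cC$ if and only if the set $\{y\mid\beta(ty)>0\text{ for }0\leq t\leq1\}$ is bounded, $\beta$ vanishes on its boundary, and $B_\beta>0$ on it. So $\cC$ is semialgebraic, and hence a union of compact sets $K_1,K_2,\dots$.

For $h\in K_j$, Lemma \ref{acc} gives $y\in\Omega$ such that the standard form at $\beta(y)^{-1/\tau}(1,y)$ has distance less than $1/j$ from $\cZ_R$. The same $y$ works on a compact neighbourhood of $h$ in $K_j$. A finite cover yields a compact set $K_j'\subset\cC$, within distance $1/j$ of $\cZ_R$, which represents every class represented in $K_j$. Let $\Sigma\subset\cR$ be a small sphere about $h_0$, for a Euclidean norm in which the spaces $\Sym^k(\R^n)^*$ are orthogonal. Then
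\[
K=\Sigma\cup\cZ_R\cup\bigcup_jK_j'\subset\cC
\]
is a compact generating set.

The map $(t,k)\mapsto\delta_tk$ is a homeomorphism $(0,\infty)\times\Sigma\to\cA\setminus\{h_0\}$. On $\Sigma$ put
\[
a(k)=\max\{t\mid\delta_tk\in K\},\qquad b(k)=\sup\{t\leq1+\max a\mid\delta_tk\in\cR\}.
\]
Then $a$ is upper and $b$ is lower semicontinuous, and $1\leq a\leq b$ by Proposition \ref{star}. For such functions on a metric space, Michael's insertion theorem \cite{Mi} gives a continuous $f$ with $a\leq f\leq b$ and with $a<f<b$ wherever $a<b$. So $\delta_{f(k)}k$ lies in $\cR$ if $a(k)<b(k)$, and in $K$ otherwise. The set $\{\delta_tk\mid k\in\Sigma,\ 0\leq t\leq f(k)\}$ therefore lies in $\cC$. It contains $K$, is star-shaped, and is homeomorphic to a closed ball.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
A component of $\{h>0\}$ on which $\partial^2\log h<0$ consists of hyperbolic points. This applies when $h$ is a product of linear and Lorentzian quadratic forms which are positive on the component, with at least one quadratic factor.

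(i) We thus have CCGPSR manifolds defined by
\[
x^{\tau-4}(x^2-|y|^2)^2\ \text{ on }\{x>|y|\},\qquad x^{\tau-4}y_1^2(x^2-|y|^2)\ \text{ on }\{x>|y|,\ y_1>0\}.
\]
Suppose that a convex generating set contains representatives $k_1,k_2$ of these, with cones $U_1,U_2$ containing $e$. Then $k_1\geq0$ near $\partial U_1\setminus\{0\}$, and $k_2\geq0$ near the open face of $U_2$ corresponding to $y_1=0$. Since $n\geq2$, this face has a point $z\notin\partial U_1$.

If $z\in U_1$, put $z'=z$ and $(i,j)=(2,1)$. Otherwise let $z'\in U_2$ be the point where $[e,z]$ meets $\partial U_1$, and put $(i,j)=(1,2)$. In both cases $k_i(z')=0$, while $k_i\geq0$ and $k_j>0$ on a segment $I$ from $e$ to slightly beyond $z'$. For $0<\varepsilon<1$ the admissible polynomial $(1-\varepsilon)k_i+\varepsilon k_j$ is positive on $I$, so its $\tau$-th root is concave on $I$. Hence $k_i^{1/\tau}$ is concave and nonnegative on $I$, positive at $e$, and zero at an inner point. This is impossible.

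(ii) Otherwise the set meets $\cR$ in a nonempty subset which is open and closed in $\cR$. As $\cR$ is connected by Proposition \ref{star}, the set contains $\cR$. But $h_0-\lambda x^{\tau-4}|y|^4\in\cR$ for all $\lambda\geq0$, by Lemma \ref{crit}.

(iii) Let $h\in\cR$. By Lemma \ref{crit}\,(b) there are affine coordinates $(z_1,z')$ centred at a point of $\partial\Omega$ in which $\varepsilon^{-2}\beta(\varepsilon^2z_1,\varepsilon z')\to z_1-|z'|^2$ as $\varepsilon\to0$. Take $(z_1,z')=(1,0)$ as base point. This shows that the CCGPSR manifold defined by $x^{\tau-2}(xz_1-|z'|^2)$ lies in the closure of every point of $\cM_{n,\tau}^\reg$. A continuous map to a Hausdorff space is therefore constant on this dense subset, and hence constant.
\end{proof}

\section{The cubic case and further applications}
We first record an instance of Kolmogorov's criterion for best uniform approximation.

\begin{Lem}\label{cheb}
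Among the cubic forms on $\R^n$ with a given harmonic part, exactly one is balanced. It is the unique one of least norm $\|\cdot\|$, and it depends continuously on the harmonic part.
\begin{proof}
On the unit sphere these forms are $P+\langle a,\cdot\rangle$ with $a\in\R^n$. If $P$ is not balanced, there is $a$ with $\langle a,v\rangle<0$ at all maximum points $v$, and adding a small positive multiple of $\langle a,\cdot\rangle$ lowers the maximum. So a form of least norm is balanced.

Let $P$ be balanced and $a\neq0$. Some maximum point $v$ has $\langle a,v\rangle\geq0$. If equality holds, $v$ is not a critical point of $P+\langle a,\cdot\rangle$ on the sphere. In either case the maximum of this function exceeds $\|P\|$. Continuity follows from uniqueness of the minimiser.
\end{proof}
\end{Lem}

\begin{proof}[Proof of Theorem \ref{cubic}]
Let $\tau=3$ and $h=x^3-x|y|^2+P\in\cR$. For $p\in\cH_h$ let $P^p$ be the cubic term of $h^p$, and put $\rho(p)=\frac{3\sqrt3}{2}\|P^p\|$. By \eqref{Cn} and Proposition \ref{slice}\,(iii), $\rho<1$ and $\rho$ attains its minimum. We show that minimum points are balanced, and that balanced points are strict global minima. For each claim we may assume that the point in question is $e$, and we write $\rho_0=\rho(e)$.

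By \cite[Prop.\,3.6]{L1}, the derivative of $P^p(y)$ at $p=e$ in direction $a\in\R^n$ is
\[
-\tfrac23|y|^2\langle y,a\rangle+3P\big(y,y,Zy+\tfrac32P(y,a,\cdot)^T\big)
\]
for some $Z\in\mathfrak{so}(n)$. At a maximum point $v$ of $P|_{S^{n-1}}$ we have $P(v,v,\cdot)=\|P\|\langle v,\cdot\rangle$, so this equals $-\frac23(1-\rho_0^2)\langle v,a\rangle$. If $P$ is not balanced, some $a$ makes it negative for all such $v$, and $\rho$ decreases in direction $a$. This proves the first claim.

Now let $P$ be balanced, and suppose that $\rho(p)\leq\rho_0$ for some $p\neq e$. If $P=0$, then $h^p=h=h_0$, so $p$ and $e$ are both the centre, which is absurd. So let $P\neq0$, and put
\[
c=\rho_0^{-2}-1>0,\qquad H=h+c\,\ell_p^3.
\]
By \eqref{sub}, the standard form of $H$ on the ray through $p$ is $\delta_{1/\rho_0}h^p$, which lies in $\cC_n$. Hence the component $U'$ of $\{H>0\}$ containing $p$ is convex, and $H^{1/3}$ is concave on it. It contains $U_h$, and the set
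\[
U'\cap\{h>0\}=\{X\in U'\mid H(X)^{1/3}>c^{1/3}\ell_p(X)\}
\]
is convex. Since $P$ is balanced, it has a maximum point $v$ with $\ell_p(0,v)\geq0$. For $t\geq0$ we then have $\ell_p(1,tv)\geq\ell_p(e)>1$, and therefore
\[
H(1,tv)>h(1,tv)+c=\rho_0^{-2}-t^2+\tfrac{2\rho_0}{3\sqrt3}\,t^3\geq0.
\]
So the ray $\{(1,tv)\mid t\geq0\}$ lies in $U'$. But $h(1,tv)$ is positive for $t=0$ and for large $t$, and it equals $-c$ for $t=\sqrt3/\rho_0$. This contradicts convexity and proves the second claim.

Each regular class is thus represented by exactly one $\On$-orbit of balanced cubics with $\|P\|<\frac{2}{3\sqrt3}$. The orbit depends continuously on the class, by uniqueness of the minimum point and Proposition \ref{slice}. By Lemma \ref{cheb}, taking the harmonic part maps these cubics homeomorphically and equivariantly onto the open ball of radius $\frac{2}{3\sqrt3}$ for the quotient norm on $\Harm^3(\R^n)$. This ball is $\mathrm{int}(\mathcal D_n)$.
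\end{proof}

The equivariance in Theorem \ref{main} also describes symmetries, and deformations which preserve them.

\begin{Cor}
Up to conjugacy in $\GL$, the linear automorphism groups of CCGPSR manifolds with regular boundary behaviour are exactly the stabilisers in $\On$ of vectors in $W_{n,\tau}$. For each subgroup $H\subset\On$, the $H$-invariant elements of $\cS$ form a family of geodesically complete manifolds, parametrised diffeomorphically by the vector space $W_{n,\tau}^H$.
\begin{proof}
An automorphism of $\cH_h$ with $h\in\cS$ fixes the centre $e$, so it lies in $\On$. An equivariant diffeomorphism preserves stabilisers and fixed point sets. Regular boundary behaviour implies completeness by \cite[Thm.\,1.18]{CNS}.
\end{proof}
\end{Cor}

\begin{Ex}\label{ex}
For $n=2$ and $\tau=3$ we get the half-line $\Harm^3(\R^2)/\mathrm O(2)$. Its end point is the surface d) of \cite[Thm.\,1]{CDL}, and its interior is the Weierstra{\ss} family f). For $n=1$ and $\tau=4$ we get a line with trivial $\mathrm O(1)$-action. This is the family $x^4-x^2y^2+Ky^4$, $K<\frac14$, of \cite[Thm.\,3.1]{L3}. For quartic surfaces the regular moduli space is the six-dimensional space $\big(\Harm^3(\R^2)\oplus\Sym^4(\R^2)^*\big)/\mathrm O(2)$.
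\end{Ex}

\end{document}
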